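\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subset}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tp}{top}

\title{Forbidden intersections in sparse families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Frankl--R\"odl theorem finds prescribed intersections in families of almost the largest possible exponential size. We prove a version for families of any exponential size: if $\mc A\sub\binom{[n]}{k}$ and $|\mc A|\ge(1+\eps)^n$, then there are a bounded modulus $m$ and an interval of length $\Omega(n)$ in which every $t\equiv k\pmod m$ is an intersection size of $\mc A$. The modulus is accounted for by a large subfamily in which all intersections satisfy this congruence, and one can also prescribe all pairwise intersections of several sets. We deduce a characterisation of the distance sets that admit binary codes of positive rate, and a conjecture of Mubayi and R\"odl with $1/100$ in place of their constant $1/10$. The proof combines additive combinatorics, penalised entropy maximisation and a local limit theorem for inner products.
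\end{abstract}

\section{Introduction}

Which intersection sizes must occur in a large family of sets? There are two classical kinds of answer. The linear algebra method applies to families of every size, but gives limited information. For example, Ray-Chaudhuri and Wilson \cite{RW} showed that a family $\mc A\sub\binom{[n]}{k}$ whose distinct members have $s$ different intersection sizes satisfies $|\mc A|\le\binom ns$, and Frankl and Wilson \cite{FW} proved a version modulo a prime. Thus an exponentially large family has linearly many intersection sizes, but we learn little about how they are arranged. The second kind of answer identifies the sizes, but only for very large families.

\begin{theo}[Frankl--R\"odl \cite{FR}]\label{FR}
Let\footnote{A hierarchy $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$.} $n^{-1}\ll\delta\ll\eps$ and $\mc A\sub\binom{[n]}k$ with $|\mc A|\ge(1-\delta)^n\binom nk$. Then every integer $t$ with $\max(2k-n,0)+\eps n\le t\le k-\eps n$ is equal to $|A\cap B|$ for some $A,B\in\mc A$.
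\end{theo}

Keevash and Long \cite{KL} extended Theorem \ref{FR} to vector-valued intersections and to several families. Their results also assume density $(1-\delta)^n$, with respect to a suitable product measure. In this paper we drop the density assumption and suppose only that $\mc A$ is exponentially large. Such a family may be an error-correcting code, in which no member can be altered locally, and it may be subject to the following obstruction.

\begin{dfn}
A family $\mc A\sub\binom{[n]}k$ is \emph{$m$-divisible} if $|A\cap B|\equiv k\pmod m$ for all $A,B\in\mc A$.
\end{dfn}

Unions of blocks of size $m$ give $m$-divisible families of size $2^{n/m-o(n)}$, and self-dual codes give less obvious examples. We will show that divisibility is the only obstruction throughout an interval of linear length. The position of the interval has to depend on the family, as one sees by comparing a random code with a family of sets having a large common part.

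\begin{dfn}
An \emph{$r$-pattern} is an array of integers $(t_{ij}:1\le i<j\le r)$, where $r\ge2$. A family $\mc A\sub\binom{[n]}k$ \emph{realises} it if there are $A_1,\dots,A_r\in\mc A$ with $|A_i\cap A_j|=t_{ij}$ for all $i<j$. We say that $\mc A$ is \emph{$(r,m,\delta)$-complete} on an interval $I$ if it realises every $r$-pattern whose entries lie in $I$, are congruent to $k$ modulo $m$, and differ from each other by at most $\delta n$.
\end{dfn}

For $r=2$ this says that every $t\in I$ with $t\equiv k\pmod m$ is an intersection size. Our main result is as follows, where $H$ is the binary entropy function.

\begin{theo}\label{main}
Let $0<\alpha\le1/2$ and $n^{-1}\ll\delta\ll\eps\ll\alpha,r^{-1}$. Suppose $\mc A\sub\binom{[n]}k$ with $|\mc A|\ge2^{(H(\alpha)-\delta)n}$. Then there are $m\in\mb N$ and an interval $I\sub[k^2/n,k]$ of length at least $(\alpha^2-\eps)n$ such that
\begin{enumerate}
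\item $\mc A$ has an $m$-divisible subfamily of size at least $(1-\eps)^n|\mc A|$, and
\item $\mc A$ is $(r,m,\delta)$-complete on $I$.
\end{enumerate}
\end{theo}

By Lemma \ref{divsize} below, (i) bounds $m$ in terms of $\alpha$, and forces $m=1$ when $(1-\eps)^n|\mc A|>2^{n/2}$. For $\alpha=1/2$ we recover the part of Theorem \ref{FR} with $k=n/2$ and $t\ge(1/4+\eps)n$.

\subsection{VC-dimension}

Recall that $\mc A$ shatters $S\sub[n]$ if every subset of $S$ has the form $A\cap S$ with $A\in\mc A$, and that $\dim_{VC}(\mc A)$ is the largest size of a shattered set. In \cite{KL} this parameter governs which intersection problems are degenerate. For sparse families it gives an interval of optimal length.

\begin{theo}\label{vc}
Let $n^{-1}\ll\delta\ll\eps\ll\alpha,r^{-1}$ and $\mc A\sub\binom{[n]}k$ with $\dim_{VC}(\mc A)\ge\alpha n$. Then $\mc A$ is $(r,m,\delta)$-complete on an interval $I\sub[k^2/n,k]$ of length at least $(\alpha/4-\eps)n$, for some $m=O(\alpha^{-1}\log(2/\alpha))$.
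\end{theo}

The constant $1/4$ cannot be improved for large $r$. To see this, let $n=2d$ and take the $d$-sets $S\cup\{d+1,\dots,2d-|S|\}$ for $S\sub[d]$; they shatter $[d]$. Among any $r$ of the sets $S$, about $\sqrt r$ have sizes within $d/\sqrt r$ of each other, and by averaging two of these differ in at most $(1/2+O(r^{-1/2}))d$ elements. So a constant pattern with value $t$ is realised only if $(3/4-O(r^{-1/2}))d\le t\le d$. Unions of blocks show that the bound on $m$ is optimal up to the logarithm.

By the Sauer--Shelah lemma \cite{Sa,Sh}, a family of size $2^{H(\alpha)n}$ has VC-dimension at least $(\alpha-o(1))n$. As $\binom{[n]}{\alpha n}$ has all its intersection sizes in $[0,\alpha n]$, Theorem \ref{vc} also determines the best length in terms of $|\mc A|$ up to a factor of $4$.

\subsection{Applications}

Mubayi and R\"odl \cite{MR} studied families whose intersection sizes include no more than $l$ consecutive integers. Using a theorem of Sgall \cite{Sg}, they proved the bound $|\mc A|<2^{n/2+l\log^2n}$, which has the correct exponent when $l=o(n/\log^2n)$. They conjectured that $|\mc A|\le2^{n/2+o(n)}$ for all $l<n/10$, and remarked that the choice of constant is somewhat arbitrary. We prove this with a smaller constant.

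\begin{cor}\label{MRcor}
Suppose $\mc A$ is a family of subsets of $[n]$ whose intersection sizes include no more than $n/100$ consecutive integers. Then $|\mc A|\le2^{n/2+o(n)}$.
\end{cor}

Below $2^{n/2}$ much less was known. The arguments of \cite{FR,MR,Sg} bound the product of the sizes of two families, and so stop at this point: two families of size $2^{n/2}$ can have disjoint ground sets. Our second application describes exactly which restrictions on distances force subexponential size. For $L\sub[n]$ let $A(n,L)$ be the largest size of a code in $\{0,1\}^n$ with all Hamming distances between distinct words in $L$. Let $\mathrm{ap}(L)$ be the largest $s$ such that $L\cap[1,n/2]$ contains $s$ consecutive multiples of some positive integer.

\begin{cor}\label{char}
For any sequence of sets $L_n\sub[n]$ we have $A(n,L_n)=2^{\Omega(n)}$ if and only if $\mathrm{ap}(L_n)=\Omega(n)$.
\end{cor}

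For instance, the size is subexponential if $L_n$ is the set of squarefree integers in $[n]$, or the set of $t\in[n]$ for which $t\sqrt2$ has fractional part below $0.99$, or (with high probability) a random set of density $0.99$. Another instance is the set of non-multiples of a fixed integer. This covers Grolmusz's question \cite{G} on intersections modulo $6$, recalled at the end of \cite{KL}. That case is already known, with an explicit bound, by combining the work of Bhowmick, Dvir and Lovett \cite{BDL} with the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}.

\subsection{Methods}

We count realisations of a pattern by the circle method, so we need bounds for the bias of $e^{2\pi i\theta|A\cap B|}$. For families of size $2^{(1/2+\eps)n}$ such bounds were proved by Rao and Yehudayoff \cite{RY}. For smaller families we treat rational $\theta$ by `approximate duality', an idea of Ben-Sasson and Ron-Zewi \cite{BZ}. We then reach all other $\theta$ by a dilation lemma, which says that bias at $\theta$ implies bias at multiples of $\theta$.

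For the main term we follow \cite{KL} in passing to measures of maximum entropy. Ours cannot be product measures, so we include a penalty on the covariance matrix. This makes the optimisers subgaussian, and we show that their inner products obey a central limit theorem. A second penalty centres the inner products at the target. The outcome is a local theorem, which realises all admissible patterns near one value attached to the family.

Finally, we parametrise the family by a discrete cube and apply the local theorem on random subcubes. A convexity argument shows that the attached value moves continuously with the codimension, and a rank argument shows that the modulus stays the same.

\subsection{Organisation of the paper}

Section \ref{sec:prelim} contains preliminaries. Rational frequencies are treated in Section \ref{sec:rat} and general frequencies in Section \ref{sec:dil}. We prove the limit theorems in Section \ref{sec:clt} and the local theorem in Section \ref{sec:local}. Section \ref{sec:sub} concerns random subcubes and contains our most general result, Theorem \ref{general}. We deduce the results stated above in Section \ref{sec:proofs}, and end with some open problems.

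\subsection{Notation}

Sets are identified with vectors in $\{0,1\}^n$, so $\ip xy$ is an intersection size. We write $|v|$ for the Euclidean norm and $e(t)=e^{2\pi it}$. Logarithms are natural unless a base is shown, and measures are probability measures. We write $\mu_{\mc B}$ for $\mu$ conditioned on $\mc B$. If $x\sim\mu$ then $\bar x=x-\E x$, and $\Sigma(\mu)=\E\,\bar x\bar x^T$ is the covariance matrix. On $\{0,1\}^n$ we have $|\bar x|^2\le n$ and $\tr\Sigma(\mu)\le n/4$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Divisibility and bias}

\begin{lemma}\label{divsize}
If $\mc A\sub\binom{[n]}k$ is $m$-divisible then $|\mc A|\le(2em)^{n/2m}$. If $m\ge2$ then also $|\mc A|\le2^{n/2}$.
\end{lemma}

\begin{proof}
For distinct $x,y\in\mc A$ the number $k-\ip xy$ is a multiple of $m$ in $[1,n/2]$, so $|\mc A|\le\binom n{\lfloor n/2m\rfloor}$ by \cite{RW}. If a prime $p$ divides $m$ then the differences of members of $\mc A$ span a totally isotropic subspace of $\mb F_p^n$. Its dimension $s$ is at most $n/2$. A point in a given coset is determined by $s$ suitable coordinates, so the coset contains at most $2^s$ points of $\{0,1\}^n$.
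\end{proof}

For measures $\mu,\nu$ on $\{0,1\}^n$ and $\theta\in\mb R$ we define the \emph{bias}
\[\beta_\theta(\mu,\nu)=\max_{|f|,|g|\le1}\big|\E_{x\sim\mu,\,y\sim\nu}\,f(x)g(y)e(\theta\ip xy)\big|,\]
where $f,g$ are complex functions, and we write $\beta_\theta(\mu)=\beta_\theta(\mu,\mu)$. Note that $4^{-n}\le\beta_\theta=\beta_{-\theta}\le1$, and that translating $x$ or $y$ does not change the bias.

\begin{lemma}\label{bias}$ $
\begin{enumerate}
\item If $\mu'\le K\mu$ and $\nu'\le K\nu$ then $\beta_\theta(\mu',\nu')\le K^2\beta_\theta(\mu,\nu)$.
\item $\beta_{\theta+u}(\mu,\nu)\le e^{2\pi|u|n}\beta_\theta(\mu,\nu)$.
\item $\beta_\theta(\mu,\nu)^4\le\E\,e(\theta\ip{x-x'}{y-y'})$, where $x,x'\sim\mu$ and $y,y'\sim\nu$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), absorb the densities into $f$ and $g$. For (ii), expand $e(u\ip xy)=\prod_i(1+(e(u)-1)x_iy_i)$. For (iii), apply Cauchy--Schwarz twice.
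\end{proof}

\subsection{Sequences}

Some statements are simplest for sequences of objects indexed by $n$ in an infinite set. These statements are marked `for sequences'. In them we suppress the index and take all limits along a fixed non-principal ultrafilter, and an assertion is to hold for all $n$ in some member of the ultrafilter. Thus every sequence in $[0,1]$ is either \emph{large}, meaning $e^{-o(n)}$, or \emph{small}, meaning at most $e^{-cn}$ for some constant $c>0$. A set is large or small according to its measure.

We will often \emph{diagonalise}: if each finite part of a countable list of conditions can be satisfied, then one sequence satisfies them all. (For each $n$, satisfy the longest possible initial segment of length at most $n$.)

For a sequence of real random variables $X$ with $|X|\le n$, let $\tp(X)$ be the supremum of those $\tau$ for which $\PP(X\ge\tau n)$ is large. Then
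\begin{equation}\label{top}
\tp(X)=\lim_{\lambda\downarrow0}\ \lim_n\ (\lambda n)^{-1}\log\E e^{\lambda X}.
\end{equation}
Indeed, the inner limit is at least $\tau$ if $\PP(X\ge\tau n)$ is large, and is at most $\max(\tau,1-c/\lambda)$ if this probability is at most $e^{-cn}$.

\subsection{Noise}

For $S\sub[N]$ and $\omega\in\{0,1\}^N$, let $Q(S,\omega)$ be the subcube of points that agree with $\omega$ on $S$. A \emph{$\rho$-random} set contains each coordinate independently with probability $\rho$. A \emph{$\rho$-subcube} is $Q(S,\omega)$, where $S$ is $\rho$-random and $\omega$ is uniform. Two independent uniform points $\omega,\omega'$ of a $\rho$-subcube form a \emph{$\rho$-correlated pair}. For such a pair and any $h:\{0,1\}^N\to\mb C$ we have (see \cite[Chapter 2]{OD})
\begin{equation}\label{noise}
\E\,h(\omega)\overline{h(\omega')}=\sum_{S\sub[N]}|\hat h(S)|^2\rho^{|S|}.
\end{equation}
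This is a polynomial in $\rho$ with non-negative coefficients summing to $\E|h|^2$, and constant term $|\E h|^2$.

\section{Rational frequencies}\label{sec:rat}

In this section we show that persistent bias at a rational frequency comes from a divisible subfamily. The method is known: see \cite{BZ,BLR,BDL}, and \cite{Li} for a recent version involving rank. We give a proof of the weighted form that we need, by flattening convolutions as in \cite{BGK}.

We use two results on subsets $X$ of a finite vector space over $\mb F_p$, where $K\ge1$. The Balog--Szemer\'edi--Gowers theorem (see \cite[Section 2.5]{TV}) says that if $x_1+x_2=x_3+x_4$ has at least $|X|^3/K$ solutions in $X$, then some $X'\sub X$ has $|X'|\ge(2K)^{-O(1)}|X|$ and $|X'+X'|\le(2K)^{O(1)}|X'|$. The polynomial Freiman--Ruzsa theorem \cite{GGMT} says that if $|X+X|\le K|X|$ then $X$ is covered by $(2K)^{O_p(1)}$ cosets of a subspace of size at most $|X|$.

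Call a measure $\nu$ on a vector space $U$ \emph{$\gamma$-evasive} if $\nu(u+W)\le|U/W|^{-\gamma}$ for every coset of every subspace $W$. This property passes to quotients and to convolutions.

\begin{lemma}\label{flat}
Let $s^{-1},J^{-1}\ll\gamma,p^{-1}$. If $\nu$ is $\gamma$-evasive on $\mb F_p^s$ then $\sum_u\nu^{*J}(u)^2\le p^{-3s/4}$.
\end{lemma}

\begin{proof}
Suppose $\lambda$ is $\gamma$-evasive with $\|\lambda\|_2^2=1/M>p^{-3s/4}$, and let $K=\|\lambda\|_2/\|\lambda*\lambda\|_2\ge1$. It suffices to show $K\ge p^{cs}$ for some $c=c(\gamma,p)>0$, as we can then apply this to $\nu,\nu^{*2},\nu^{*4},\dots$.

Write $\lambda=\lambda_1+\lambda_2+\lambda_3$, where $\lambda_1$ consists of the values above $10K/M$ and $\lambda_3$ of those below $1/(100K^2M)$. Then $\|\lambda_1\|_1\le1/(10K)$ and $\|\lambda_3\|_2\le\|\lambda\|_2/(10K)$, so Young's inequality gives $\|\lambda_2*\lambda_2\|_2\ge\|\lambda\|_2/(2K)$. The support of $\lambda_2$ therefore has at most $100K^2M$ points and at least $(2K)^{-O(1)}M^3$ additive quadruples. The two theorems above give $C=C(p)$ and a coset $u+W$ with $|W|\le(2K)^CM$ and $\lambda(u+W)\ge(2K)^{-C}$. By evasiveness, $(2K)^{-C}\le((2K)^Cp^{-s/4})^\gamma$, which gives the required bound.
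\end{proof}

Fix a prime $p$ and an $m$-divisible family $\mc A$. Let $\Gamma$ be the lattice generated by the differences of members of $\mc A$, and let
\[V(\mc A)=\Gamma\big/\{u\in\Gamma:\ \ip uv\in mp\mb Z\text{ for all }v\in\Gamma\}.\]
This is a vector space over $\mb F_p$ on which $\ip uv/m$ induces a non-degenerate bilinear form. We denote its dimension by $\rk\mc A$, so $\rk\mc A\le n$. We map $\mc A$ to $V(\mc A)$ by $x\mapsto x-x_0$ for some $x_0\in\mc A$. If $\mc B\sub\mc A$ maps into a coset of a subspace $W$, then $V(\mc B)$ is a quotient of a subspace of $W$, so $\rk\mc B\le\dim W$.

\begin{lemma}\label{halve}
Let $n^{-1}\ll\delta\ll\gamma,p^{-1}$. Suppose $\mu$ is a measure on an $m$-divisible family $\mc A$ with $\beta_{1/mp}(\mu)\ge e^{-\delta n}$. Then there is $\mc B\sub\mc A$ with $\mu(\mc B)\ge e^{-\gamma n}$ and $\rk\mc B\le\frac12\rk\mc A+\gamma n$.
\end{lemma}

\begin{proof}
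Let $\gamma'=\gamma/(2\log p)$. We remove pieces from $\mc A$ until the remaining measure is below $e^{-\gamma n/2}$. At each step we choose a coset $u+W$ in $V(\mc A)$ that maximises $|W|^{-\gamma'}$ times the remaining measure mapped into it, and remove its preimage. Comparing with the whole space shows that each piece has measure at least $e^{-\gamma n}$. Comparing with smaller cosets shows that the conditional measure on the piece maps to a translate of a $\gamma'$-evasive measure on $W$.

The remainder contributes at most $2e^{-\gamma n/2}$ to the bias, so some two pieces (possibly equal) have conditional measures with bias $\beta\ge e^{-\delta n}/2$. Let $W_1,W_2$ be their subspaces and $s$ the rank of the form on $W_1\times W_2$. As $\dim W_1+\dim W_2\le\rk\mc A+s$, one of the pieces is as required unless $s\ge\gamma n$.

Suppose $s\ge\gamma n$. After factoring out the kernels of the pairing, we have $\gamma'$-evasive measures $\nu_1,\nu_2$ on $\mb F_p^s$, paired by the dot product. Let $\lambda_i$ be the law of the difference of two independent samples from $\nu_i$. By Lemma \ref{bias}(iii), $\beta^4\le\E\,e(u\cdot v/p)$ for $u\sim\lambda_1$ and $v\sim\lambda_2$. The Fourier transforms of the $\lambda_i$ are non-negative, so Jensen's inequality in each variable gives
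\[\beta^{4J^2}\le\E_{u\sim\lambda_1^{*J},\,v\sim\lambda_2^{*J}}\,e(u\cdot v/p)\le p^{s/2}\|\lambda_1^{*J}\|_2\|\lambda_2^{*J}\|_2\le p^{-s/4}.\]
Here we used Parseval's identity, and chose $J=J(\gamma,p)$ by Lemma \ref{flat}. This contradicts $\delta\ll\gamma,p^{-1}$.
\end{proof}

\begin{lemma}[for sequences]\label{dich}
Let $p$ be a fixed prime and $\mu$ a measure on an $m$-divisible family. Then there is a large set $\mc B$ such that $\mc B$ is $mp$-divisible or $\beta_{1/mp}(\mu_{\mc B})$ is small.
\end{lemma}

\begin{proof}
By diagonalising, choose a large $\mc B$ that minimises $\lim n^{-1}\rk\mc B$. Suppose $\beta_{1/mp}(\mu_{\mc B})$ is large. By Lemma \ref{halve} and diagonalisation, this limit can be halved on a large subset, so it is zero. Then some fibre of the map to $V(\mc B)$ is large. For $x,y,x_0$ in that fibre we have $mp\mid\ip{x-x_0}{y-x_0}$. Fix $x_0$ and pass to a large subset on which $\ip x{x_0}$ is constant. Now $\ip xy$ is constant modulo $mp$, and taking $x=y$ shows that the constant is $k$.
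\end{proof}

For fixed $m$, we call a sequence of measures \emph{$m$-primitive} if it is supported on an $m$-divisible family and there is no prime $p$ for which it has a large $mp$-divisible set. This property is preserved by conditioning on a large set.

\begin{lemma}[for sequences]\label{multiple}
Suppose $\mu$ is $m$-primitive. Then there are a large set $\mc B$ and a constant $\delta>0$ such that for every $0<\theta\le1/2m$ some positive integer $\ell\le1/(\delta\theta)$ has $\beta_{\ell\theta}(\mu_{\mc B})\le e^{-\delta n}$.
\end{lemma}

\begin{proof}
For large $\mc B$ let $b(u)=\lim-n^{-1}\log\beta_{u/m}(\mu_{\mc B})$. By divisibility this is a function on $\mb R/\mb Z$. By Lemma \ref{bias} it is Lipschitz, the convergence is uniform, and passing to a large subset cannot decrease it. Lemma \ref{dich} with $p=2$ lets us assume $b(1/2)>0$, and so $b>0$ on $[1/2-\eta,1/2+\eta]$ for some $0<\eta<1/4$. By finitely many further applications we can assume that $b(1/p)>0$ for all primes $p\le1/\eta$.

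Now every non-zero $u\in\mb R/\mb Z$ has a positive multiple at which $b>0$. Indeed, if $u$ has order at most $1/\eta$ then some multiple is $1/p$ for a prime $p\le1/\eta$, and otherwise some multiple is within $\eta$ of $1/2$. For $u\in[\eta,1/2]$, compactness gives a uniform upper bound on the multiplier and a uniform positive lower bound on the value of $b$. For $0<u<\eta$, some $\ell\le1/u$ has $|\ell u-1/2|\le\eta$. The lemma follows on taking $u=m\theta$.
\end{proof}

\section{Dilation of frequencies}\label{sec:dil}

To use Lemma \ref{multiple} we must transfer bias from $\theta$ to $\ell\theta$. We do this in two steps. First we show that it suffices to find a set of biased points that does not expand much when a sample from $\mu$ is added. Then we find such a set, using the slow growth of balls in $\mb Z^n$. Throughout the section $x\sim\mu$, $y\sim\nu$ and $\chi_y(z)=e(\theta\ip zy)$.

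\begin{lemma}\label{core}
Let $0<\zeta<1$ and $\psi(z)=\E_yc(y)\chi_y(z)$, where $|c|\le1$. Suppose $P,P'\sub\mb Z^n$ are finite and non-empty with $|P'|\le|P|/\zeta$, and that every $z\in P$ satisfies $|\psi(z)|\ge\zeta$ and $\PP(z+x\in P')\ge\zeta$. Then $\beta_{\ell\theta}(\mu,\nu)\ge\zeta^{9\ell}$ for all $\ell\in\mb N$.
\end{lemma}

\begin{proof}
Let $\varphi(z)=|\E_y\chi_y(z)|^2=\E_{y,y'}\chi_{y-y'}(z)\in[0,1]$. Consider any $f:P\to[0,\infty)$ with $\|f\|_1\le1$. For suitable unit complex numbers $u_z$ we have $\zeta\|f\|_1\le\E_y|\sum_zf(z)u_z\chi_y(z)|$. Applying Cauchy--Schwarz twice gives
\[(\zeta\|f\|_1)^4\le\sum_{z,z'}f(z)f(z')\varphi(z-z')=\E_{y,y'}\Big|\sum_zf(z)\chi_{y-y'}(z)\Big|^2.\]
By Jensen's inequality,
\[(\zeta\|f\|_1)^{4\ell}\le\sum_{z,z'\in P^\ell}\ \prod_{i=1}^\ell f(z_i)f(z_i')\ \varphi\Big(\sum_iz_i-\sum_iz'_i\Big).\]
Apply this with $f(z)=|P|^{-1}1_{z+x\in P'}$ and average over $x$. The left side becomes at least $\zeta^{8\ell}$. On the right, substitute $w_i=z_i+x$. As $\varphi\ge0$, we may extend the sum to all $w_i\in P'$ and $z'_i\in P$, a range that does not depend on $x$. Thus
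\[\zeta^{8\ell}\le(|P'|/|P|)^\ell\max_{v\in\mb Z^n}\E_x\varphi(v-\ell x).\]
Finally, $\E_x\varphi(v-\ell x)\le\E_x|\E_y\chi_y(v)e(-\ell\theta\ip xy)|\le\beta_{\ell\theta}(\mu,\nu)$.
\end{proof}

We say that $\mu$ is \emph{$K$-subgaussian} if $\E e^{\ip v{\bar x}}\le e^{K|v|^2}$ for all $v\in\mb R^n$. This implies $\PP(\ip v{\bar x}\ge t)\le\exp(-t^2/(4K|v|^2))$ for $t>0$, and that the eigenvalues of $\Sigma(\mu)$ are at most $2K$.

\begin{lemma}\label{dilate}
Let $n^{-1}\ll\xi^{-1}\ll\delta,K^{-1}$ and $\xi/\sqrt n\le\theta\le1/2$. Suppose $\mu$ is $K$-subgaussian and $\beta_\theta(\mu,\nu)\ge e^{-\theta\sqrt n}$. Then $\beta_{\ell\theta}(\mu,\nu)>e^{-\delta n}$ for all positive integers $\ell\le1/(\delta\theta)$.
\end{lemma}

\begin{proof}
Set $B=\sqrt\xi$, $J=\lceil B/\theta\rceil$, $T=\theta n/B$ and $b=e^{-\theta\sqrt n}/2$. Then
\[n/J\le T\qquad\text{and}\qquad J\log(4/b)\le4B\sqrt n\le4T.\]
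There is $f$ with $|f|\le1$ such that $h(y)=\E_xf(x)\chi_y(x)$ has $\E|h(y)|\ge2b$. So $Y=\{y:|h(y)|\ge b\}$ has $\nu(Y)\ge b$. For $0\le j\le J$ define
\[\psi_j(z)=\E_y1_Y(y)\,(b/h(y))^j\chi_y(z),\qquad\text{so that}\qquad\E_xf(x)\psi_{j+1}(z+x)=b\,\psi_j(z).\]
Let $\zeta_j=\frac12be^{-40T}(b/4)^j\ge e^{-48T}$ and
\[P_j=\{z\in\mb Z^n:\ |\psi_j(z)|\ge\zeta_j,\ \ |z-j\E x|^2\le(J+Bj)n\}.\]

We first show that $\PP(z+x\in P_{j+1})\ge\zeta_J$ for $z\in P_j$ and $j<J$. As $\E|\psi_{j+1}(z+x)|\ge4\zeta_{j+1}$ and $|\psi_{j+1}|\le1$, the first condition for membership holds with probability at least $3\zeta_{j+1}$. Put $v=z-j\E x$, so $|v|^2\le4B^2n/\theta$. The second condition can fail only if $\ip v{\bar x}\ge Bn/4$. This has probability at most $\exp(-\theta n/256K)=\exp(-BT/256K)\le\zeta_J$, as required.

Next we compare $|P_0|$ and $|P_J|$. Let $Z$ be uniform on $\{-M,\dots,M\}^n$, where $M=\lfloor(B\theta)^{-1/2}\rfloor$. For every $y\in\{0,1\}^n$ the expectation $\E\chi_y(Z)$ is real and at least $(1-2\pi^2\theta^2M^2)^n\ge e^{-40T}$. Hence $\E\psi_0(Z)\ge2\zeta_0$. As $|Z|^2\le Jn$, we obtain
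\[|P_0|\ge\zeta_0(2M+1)^n\ge\zeta_0(B\theta)^{-n/2}.\]
For $R\ge1$, comparing volumes shows that a ball of radius $\sqrt{Rn}$ contains at most $(40R)^{n/2}$ integer points. So $|P_J|\le(160B^2/\theta)^{n/2}$. It follows that some $j<J$ has
\[|P_{j+1}|/|P_j|\le(160B^3)^{n/2J}/\zeta_0\le B^{2T}.\]
Lemma \ref{core} applies to $P_j$ and $P_{j+1}$ with $\zeta=B^{-2T}\le\zeta_J$. It gives $\beta_{\ell\theta}(\mu,\nu)\ge\exp(-18n\log B/(\delta B))>e^{-\delta n}$.
\end{proof}

\section{Limit theorems for inner products}\label{sec:clt}

A tensor of order $s$ is an element $P$ of $(\mb R^n)^{\otimes s}$. We write $\|P\|$ for its Euclidean norm (also for matrices), $\Sym P$ for its average over permutations of the indices, and $P(z)=\ip P{z^{\otimes s}}$.

\begin{dfn}
A measure $\mu$ on $\{0,1\}^n$ is \emph{$K$-regular} if it is $K$-subgaussian and $\operatorname{Var}P(\bar x)\le K\|P\|^2$ for all tensors $P$ of order $2$.
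\end{dfn}

We will show that inner products of independent samples from regular measures are asymptotically normal. (The analogous question for log-concave measures is studied in \cite{JLV}.) The main step is to see that every polynomial behaves as it does for a Gaussian vector. We use a decomposition in the spirit of De and Servedio \cite{DS}, and contraction estimates of the kind familiar from the fourth moment theorem \cite{NP}.

By Cauchy--Schwarz, contracting two tensors along any set of shared indices gives a tensor whose norm is at most the product of their norms. By induction, the same holds for a contraction of several tensors in which no two indices of one tensor are paired with each other. We refer to this as the \emph{contraction bound}.

\begin{lemma}\label{poly}
Fix $K$ and $s$. Let $\mu$ be $K$-regular, $x\sim\mu$, and let $g\sim N(0,\Sigma(\mu))$ be independent of $x$. Then $\|P(\bar x)-P(g)\|_{L^2}=o(n^{s/4})$ as $n\to\infty$, uniformly over $\mu$ and over tensors $P$ of order $s$ with $\|P\|\le1$.
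\end{lemma}

\begin{proof}
Let $z$ be $\bar x$ or $g$, and let $z'$ be an independent copy. For fixed even $q$ and large $n$, conditioning on $z'$ and using subgaussianity gives $\|\E z^{\otimes q}\|^2=\E\ip z{z'}^q\le(Cqn)^{q/2}$, where $C=C(K)$. So for fixed even $j$,
\begin{equation}\label{mom}
\E P(z)^j=\ip{\Sym P^{\otimes j}}{\E z^{\otimes sj}}\le\|\Sym P^{\otimes j}\|\,(Csjn)^{sj/4}.
\end{equation}
In particular, each moment of $n^{-s/4}P(z)$ is bounded.

We use induction on $s$. For $s\le2$ the variables $P(\bar x)$ and $P(g)$ have the same mean and bounded variance, which suffices. Let $s\ge3$. We can assume that $P$ is symmetric. Call $P$ \emph{$\eta$-irreducible} if $|\ip P{U\otimes V}|\le\eta$ whenever $U,V$ are unit tensors of positive orders summing to $s$. We claim that in this case
\[\|\Sym P^{\otimes j}\|^2\le\frac{j!\,s!^j}{(sj)!}+\eta.\]
The left side is the average of $\ip{P^{\otimes j}}{\pi P^{\otimes j}}$ over permutations $\pi$ of the $sj$ indices. There are $j!s!^j$ permutations that preserve the partition into $j$ blocks, and each contributes at most $1$. For any other $\pi$, some two copies of $P$ share between $1$ and $s-1$ indices. Regard $P$ as a matrix with columns indexed by these shared indices. Its operator norm is at most $\eta$, so contracting the two copies gives a tensor of norm at most $\eta$. The claim now follows from the contraction bound.

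Take $\eta=j!s!^j/(sj)!$. Then \eqref{mom} and Stirling's formula show that an $\eta$-irreducible $P$ satisfies
\begin{equation}\label{irred}
\|P(z)\|_{L^2}\le\|P(z)\|_{L^j}\le C'j^{(2-s)/4}n^{s/4},\qquad C'=C'(K,s).
\end{equation}
If $P$ is not $\eta$-irreducible, choose $U,V$ for which $c=\ip P{U\otimes V}$ has $|c|>\eta$, and subtract $c\Sym(U\otimes V)$. This decreases $\|P\|^2$ by at least $c^2$. So any $P(z)$ is the sum of an $\eta$-irreducible term of norm at most $1$ and at most $\eta^{-2}$ products $cU(z)V(z)$ with $|c|\le1$. By boundedness of moments, the induction hypothesis for $U$ and $V$ also holds in $L^4$, so $\|U(\bar x)V(\bar x)-U(g)V(g)\|_{L^2}=o(n^{s/4})$. As $s\ge3$ and $j$ can be arbitrarily large in \eqref{irred}, the lemma follows.
\end{proof}

Write $\Sigma_i=\Sigma(\mu_i)$. A bound on the bias gives a lower bound on the variance $\E\ip{\bar x_i}{\bar x_j}^2=\tr\Sigma_i\Sigma_j$. Indeed, $\beta_\theta(\mu_i,\mu_j)\ge\E\cos(2\pi\theta\ip{\bar x_i}{\bar x_j})\ge1-20\theta^2\tr\Sigma_i\Sigma_j$, so for $\xi\ge1$,
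\begin{equation}\label{nondeg}
\beta_{\xi/\sqrt n}(\mu_i,\mu_j)\le e^{-\xi}\quad\Longrightarrow\quad\tr\Sigma_i\Sigma_j\ge n/(40\xi^2).
\end{equation}

\begin{lemma}\label{llt}
Let $n^{-1}\ll K^{-1},m^{-1},r^{-1}$ with $K\ge1$. Let $\mu_1,\dots,\mu_r$ be $K$-regular measures on an $m$-divisible family $\mc A\sub\binom{[n]}k$, with means $a_1,\dots,a_r$. Suppose for all $i<j$ that
\begin{enumerate}
\item $\beta_\theta(\mu_i,\mu_j)\le e^{-\theta\sqrt n}$ whenever $K/\sqrt n\le\theta\le1/2m$,
\item $t_{ij}\equiv k\pmod m$ and $|t_{ij}-\ip{a_i}{a_j}|\le K\sqrt n$.
\end{enumerate}
Then $\mc A$ realises $(t_{ij})$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $n\to\infty$. Let $x_i\sim\mu_i$ be independent, and write
\[n^{-1/2}(\ip{x_i}{x_j}-t_{ij})=G_{ij}+L_{ij},\qquad\text{where }G_{ij}=n^{-1/2}\ip{\bar x_i}{\bar x_j}.\]
Here $L_{ij}$ is a bounded constant plus $n^{-1/2}(\ip{a_i}{\bar x_j}+\ip{\bar x_i}{a_j})$. All these variables have uniformly subgaussian tails. After passing to a subsequence, $(G,L)$ converges in distribution and in all moments to some $(G^*,L^*)$ whose law is determined by its moments, and $n^{-1}\tr\Sigma_i\Sigma_j$ converges to some $v_{ij}$. By \eqref{nondeg}, $v_{ij}>0$.

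We claim that the $G^*_{ij}$ are independent $N(0,v_{ij})$ variables, and that $G^*$ is independent of $L^*$. Consider a mixed moment $\E\prod_if_i(x_i)\prod_{i<j}G_{ij}^{s_{ij}}$, where $f_i$ is a monomial in the variables $n^{-1/2}\ip{\bar x_i}{a_j}$. Form the multigraph on $[r]$ with $s_{ij}$ edges between $i$ and $j$, and let $s_i$ be its degrees. The moment is the contraction along this multigraph of the tensors $n^{-s_i/4}\E f_i(x_i)\bar x_i^{\otimes s_i}$. By Lemma \ref{poly} and Cauchy--Schwarz, each of these differs by $o(1)$ in norm from $n^{-s_i/4}(\E f_i)\E g_i^{\otimes s_i}$, where the $g_i\sim N(0,\Sigma_i)$ are independent. The latter tensors have bounded norm, so by the contraction bound the moment is
\[\prod_i\E f_i\cdot\E\prod_{i<j}\big(n^{-1/2}\ip{g_i}{g_j}\big)^{s_{ij}}+o(1).\]
Expand the Gaussian moment by Wick's formula. Each term partitions the edges into closed walks of length at least $2$. Each walk contributes the trace of a product of covariance matrices, which is $O(n)$, and each edge contributes $n^{-1/2}$. So the only terms that survive are those that partition the edges into parallel pairs. These give the moments of independent $N(0,v_{ij})$ variables, proving the claim. In particular, $G^*+L^*$ has a continuous density that is positive at $0$.

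Let $R=\binom r2$. Every $\ip{x_i}{x_j}-t_{ij}$ is a multiple of $m$, so Fourier inversion gives
\[n^{R/2}\,\PP(G+L=0)=m^R\int_{\|u\|_\infty\le\sqrt n/2m}\E\,e\big(u\cdot(G+L)\big)\,du.\]
Conditioning on all samples other than $x_i$ and $x_j$ bounds the integrand by $\beta_{u_{ij}/\sqrt n}(\mu_i,\mu_j)$. So by (i) it is at most $e^{K-\|u\|_\infty}$ in absolute value. By dominated convergence the integral tends to the density of $G^*+L^*$ at $0$. Thus the pattern is realised for large $n$, a contradiction.
\end{proof}

\section{The local theorem}\label{sec:local}

We obtain regular measures by maximising entropy with a penalty. Write $D(\mu\|\nu)=\E_\mu\log(\mu/\nu)$ and
\[\Psi(\mu)=\tr\Sigma(\mu)+\log\det(I+\Sigma(\mu))\in[0,n/2].\]

\begin{lemma}\label{maxent}
Let $K^{-1}\ll\kappa$, let $\nu$ be a measure on $\{0,1\}^n$, and let $h:\{0,1\}^n\to[0,\infty)$. Suppose $\mu$ minimises $\Phi(\mu)=D(\mu\|\nu)+\kappa\Psi(\mu)+\E_\mu h$ among measures on the support of $\nu$. Then $\mu$ is $K$-regular and $\mu\le e^{\Phi(\mu)+\kappa n}\nu$.
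\end{lemma}

\begin{proof}
As $t\log t$ has derivative $-\infty$ at $0$, the supports of $\mu$ and $\nu$ are equal. Let $a$ and $\Sigma$ be the mean and covariance of $\mu$. Put $M=I+(I+\Sigma)^{-1}$ and $q(x)=(x-a)^TM(x-a)$. Any other measure $\mu'$, with mean $a+v$, has $\Sigma(\mu')=\E_{\mu'}(x-a)(x-a)^T-vv^T$. So $q$ is the gradient of $\Psi$ at $\mu$, and concavity of $\log\det$ gives
\begin{equation}\label{concave}
\Psi(\mu')-\Psi(\mu)\le\tr M(\Sigma(\mu')-\Sigma)\le\E_{\mu'}q-\E_\mu q-|v|^2.
\end{equation}
By stationarity, $\log(\mu/\nu)+\kappa q+h$ is constant on the support. Averaging over $\mu$ shows that the constant is at most $\Phi(\mu)+\kappa n$. As $q,h\ge0$, this gives the bound on $\mu/\nu$.

Stationarity and \eqref{concave} also give $0\le\Phi(\mu')-\Phi(\mu)\le D(\mu'\|\mu)-\kappa|v|^2$. By the Gibbs variational formula,
\[\log\E_\mu e^{\ip u{\bar x}}=\max_{\mu'}\big(\ip uv-D(\mu'\|\mu)\big)\le|u|^2/4\kappa.\]
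So $\mu$ is subgaussian, and the eigenvalues of $\Sigma$ are at most $1/2\kappa$.

Now consider $\mu_t=(1+tf)\mu$, where $\E_\mu f=0$. We have $\Sigma(\mu_t)=\Sigma+tN-t^2ww^T$, where $N=\E_\mu f\bar x\bar x^T$ and $w=\E_\mu f\bar x$. At $t=0$,
\begin{equation}\label{second}
\frac{d^2}{dt^2}D(\mu_t\|\nu)=\E_\mu f^2,\qquad\frac{d^2}{dt^2}\Psi(\mu_t)=-2w^TMw-\tr\big(((I+\Sigma)^{-1}N)^2\big)\le-\frac{\|N\|^2}{(1+1/2\kappa)^2}.
\end{equation}
By minimality, $\|N\|^2\le K\E_\mu f^2$. Taking $f=P(\bar x)-\E P(\bar x)$ with $P$ of order $2$ gives $\E f^2=\ip PN\le\|P\|(K\E f^2)^{1/2}$, which is the required variance bound.
\end{proof}

\begin{theo}[for sequences]\label{local}
Fix $r$ and $m$. Let $\mu$ be an $m$-primitive measure on $\binom{[n]}k$, and let $\tau=\tp(\ip xy)$ for independent $x,y\sim\mu$. Then the support of $\mu$ realises any $r$-pattern with all $t_{ij}=\tau n+o(n)$ and $t_{ij}\equiv k\pmod m$.
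\end{theo}

\begin{proof}
We start by finding a large set on which $\E\ip xy\ge\tau n-o(n)$, using Dependent Random Choice (see \cite{FS}). We can assume $\tau>0$. Fix $0<\eta<\tau$. As $\pi=\PP(\ip xy\ge(\tau-\eta/2)n)$ is large, we can choose $j\to\infty$ with $j=o(n)$ and $\pi^{1/j}\to1$. Let $\mc B$ consist of the sets that contain each of $j$ independent uniform elements of $[n]$. Let $Y$ be the $\mu^2$-measure of pairs in $\mc B^2$ with $\ip xy\le(\tau-\eta)n$. Then
\[\E\big(\mu(\mc B)^2-Y/\eta\big)\ge\pi(\tau-\eta/2)^j-\eta^{-1}(\tau-\eta)^j\ge(\tau-\eta)^j.\]
So some outcome $\mc B$ is large and has $\E\ip xy\ge(\tau-2\eta)n$ under $\mu_{\mc B}$. After diagonalising, the mean $a$ of $\mu_{\mc B}$ has $|a|^2\ge\tau n-o(n)$.

Next restrict to those $x\in\mc B$ with $\ip xa\ge|a|^2-1$, which keeps at least a $1/(n+1)$ proportion of the measure. The mean $a'$ of any measure on this set has $|a'|^2\ge2\ip{a'}a-|a|^2\ge|a|^2-2$. Restrict once more by Lemma \ref{multiple}, obtaining a constant $\delta$, and call the resulting measure $\nu$. Under $\nu$ we have $\E\ip xy\ge\tau n-o(n)$, while $\PP(\ip xy\ge(\tau+\eta)n)$ is small for all $\eta>0$. Hence
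\begin{equation}\label{conc}
\E_{x,y\sim\nu}|\ip xy-t_{ij}|=o(n)\quad\text{for all }i<j.
\end{equation}

Choose constants $\xi^{-1}\ll K^{-1}\ll\kappa\ll\delta,r^{-1}$ and put $\Lambda=20\xi^2$. Let $(\mu_1,\dots,\mu_r)$ minimise
\[\sum_i\big(D(\mu_i\|\nu)+\kappa\Psi(\mu_i)\big)+\Lambda\sum_{i<j}\E_{x\sim\mu_i,\,y\sim\mu_j}|\ip xy-t_{ij}|.\]
Comparing with $(\nu,\dots,\nu)$ and using \eqref{conc}, the minimum is at most $r\kappa n$. The last sum is affine in each $\mu_i$, so by Lemma \ref{maxent} each $\mu_i$ is $K$-regular and satisfies $\mu_i\le e^{\delta n/4}\nu$. By Lemma \ref{bias}(i) and the choice of $\nu$, for every $0<\theta\le1/2m$ some $\ell\le1/(\delta\theta)$ has $\beta_{\ell\theta}(\mu_i,\mu_j)\le e^{-\delta n/2}$. Lemma \ref{dilate}, with $\delta/2$ in place of $\delta$, therefore gives
\[\beta_\theta(\mu_i,\mu_j)\le e^{-\theta\sqrt n}\quad\text{for }\xi/\sqrt n\le\theta\le1/2m.\]
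By Lemma \ref{llt} (with a larger constant in place of $K$), it remains to show that $\Delta=\ip{a_i}{a_j}-t_{ij}$ is $O(\sqrt n)$ for each $i<j$, where $a_i$ is the mean of $\mu_i$.

Let $x\sim\mu_i$, $y\sim\mu_j$ and $X=\ip xy-\ip{a_i}{a_j}$. For $l\in[n]$, perturb $\mu_i$ to $(1+t\bar x_l)\mu_i$ and simultaneously $\mu_j$ to $(1\pm t\bar y_l)\mu_j$. The second derivative of the objective at $t=0$ is non-negative, so \eqref{second} gives $\frac14+\frac14\pm2\Lambda\,\E\big(\bar x_l\bar y_l|X+\Delta|\big)\ge0$. Summing over $l$,
\[\big|\E\big(\ip{\bar x}{\bar y}\,|X+\Delta|\big)\big|\le n/4\Lambda=n/(80\xi^2).\]
On the other hand, $\E\big(\ip{\bar x}{\bar y}(X+\Delta)\big)=\tr\Sigma_i\Sigma_j\ge n/(40\xi^2)$ by \eqref{nondeg}. If $\Delta\ne0$ then $|X+\Delta|$ differs from $\operatorname{sgn}(\Delta)(X+\Delta)$ by at most $2X^2/|\Delta|$. So
\[n/(80\xi^2)\le2\,\E\big(|\ip{\bar x}{\bar y}|X^2\big)/|\Delta|=O(n^{3/2})/|\Delta|\]
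by subgaussianity. Thus $\Delta=O(\sqrt n)$, as required.
\end{proof}

\section{Random subcubes}\label{sec:sub}

Throughout this section we consider a map $F:E\to\binom{[n]}k$, where $E\sub\{0,1\}^N$ and $N\le3n$. The cube carries the uniform measure.

\subsection{From local to global divisibility}

Suppose $F(E)$ is $m$-divisible. For a prime $p$ and a subcube $Q$, let $\phi_p(Q)$ be the largest density in $Q$ of a subset of $Q\cap E$ whose image is $mp$-divisible. The next lemma shows that passing to a random subcube does not create divisibility. Its proof uses a system of set pairs as in Bollob\'as's theorem \cite{Bo}.

\begin{lemma}\label{global}
Let $n^{-1}\ll\delta\ll\eps,1-\rho,p^{-1},m^{-1}$ and let $Q$ be a $\rho$-subcube. If $\E\phi_p(Q)\ge e^{-\delta n}$ then $\phi_p(\{0,1\}^N)\ge e^{-\eps n}$.
\end{lemma}

\begin{proof}
As $\E\phi_p(Q)$ is non-decreasing in $\rho$, we can assume $1-\rho=(8/9)^j$ with $j\ge1$. Then $Q$ is a $1/9$-subcube of a $\rho'$-subcube $Q'$, where $1-\rho'=(8/9)^{j-1}$. With probability at least $e^{-\delta n}/2$ we have $\E(\phi_p(Q)\mid Q')\ge e^{-\delta n}/2$. Applying the case $j=1$ inside each such $Q'$ gives the hypothesis for $\rho'$ with a slightly larger $\delta$. So by induction it suffices to treat $\rho=1/9$. We prove the equivalent statement for sequences: if $\E\phi_p(Q)$ is large then so is $\phi_p(\{0,1\}^N)$.

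For each subcube $Q$ fix a set $E_Q$ attaining $\phi_p(Q)$, and let $\mc S_\omega=\{S:\omega\in E_{Q(S,\omega)}\}$. For $1/9$-random $S$, the average over $\omega$ of $\PP(S\in\mc S_\omega)$ is $\E\phi_p(Q)$. So the set $E_0$ of $\omega$ with $\PP(S\in\mc S_\omega)\ge\E\phi_p(Q)/2$ is large. Consider any large $E_1\sub E_0$. For subcubes $Q,Q'$ put
\[\beta(Q,Q')=\max_{|f|,|g|\le1_{E_1}}\big|\E_{\omega\in Q,\,\omega'\in Q'}f(\omega)g(\omega')e(\ip{F(\omega)}{F(\omega')}/mp)\big|,\]
and let $\beta^*$ be its value when $Q=Q'=\{0,1\}^N$. By Lemma \ref{dich}, applied to the image of the uniform measure on $E_0$, it suffices to show that $\beta^*$ is large.

Let $(S,S')$ be obtained by placing each coordinate independently in $S$, in $S'$ or in neither, with equal probabilities, and let $\omega$ be uniform. We claim that
\begin{equation}\label{pairs}
\E\,\beta\big(Q(S,\omega),Q(S',\omega)\big)\text{ is large.}
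\end{equation}
Fix $h\in\mb N$ and take independent copies $(S_a,S'_a)$ for $a\in[h]$. For $a\ne b$ the set $S_a\cap S'_b$ is $1/9$-random. For each $\omega\in E_0$, the bounded differences inequality \cite{McD} shows that it is within Hamming distance $o(n)$ of some $S_{ab}\in\mc S_\omega$ with probability $1-o(1)$, uniformly in $\omega$. So with probability at least $1/2$, such sets $S_{ab}$ exist for all $a\ne b$ for at least half of the points $\omega\in E_1$. Fix such an outcome. There are $e^{o(n)}$ possibilities for the sets $S_{ab}$ and for the values of $\omega$ on the sets $S_{ab}\setminus(S_a\cap S'_b)$. So these data are constant on some $E_2\sub E_1$ of density at least $\gamma$, where $\gamma$ is large and does not depend on the outcome. Points of $E_2$ that agree on $S_a\cap S_b'$ also agree on $S_{ab}$, and so lie in the same set $E_Q$. Hence $E_2\cap Q(S_a\cap S'_b,\omega)$ has $mp$-divisible image for every $\omega$ and all $a\ne b$.

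For $\omega\in E_2$ let $U_a=E_2\cap Q(S_a,\omega)$ and $U'_a=E_2\cap Q(S'_a,\omega)$. For at least half of these $\omega$, all $2h$ sets have density at least $\gamma/4h$ in their subcubes. Let $W_a,W'_a\sub V(F(E))$ be spanned by the differences in $F(U_a)$ and $F(U'_a)$ respectively. For $a\ne b$ both $U_a$ and $U'_b$ lie in $Q(S_a\cap S'_b,\omega)$, so $W_a$ and $W'_b$ are orthogonal. The ranks of the form on $W_a\times W'_a$ therefore sum to at most $n$, and one of them is at most $n/h$. For this $a$, there is a subset of $U_a$ of proportion at least $p^{-n/h}$ whose image has all differences orthogonal to $W'_a$. On the product of this subset with $U'_a$, the phase in the definition of $\beta$ is a function of the first point times a function of the second. So $\beta(Q(S_a,\omega),Q(S'_a,\omega))\ge p^{-n/h}(\gamma/4h)^2$. By symmetry in $a$, the expectation in \eqref{pairs} is at least $p^{-n/h}e^{-o(n)}$. As $h$ is arbitrary, the claim follows.

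As $S$ and $S'$ are disjoint, we may use independent points $\omega$ for the two subcubes in \eqref{pairs}. We can couple $(S,S')$ with independent $0.9$-random sets $T,T'$ so that $S\cup S'\sub T\cap T'$. By the triangle inequality, $\E\beta(Q,Q')$ is then large for independent $0.9$-subcubes $Q,Q'$. Define
\[\Theta(\rho_1,\rho_2)=\E\ \prod_{i=1}^41_{E_1}(\omega_i)\ e\big(\ip{F(\omega_1)-F(\omega_2)}{F(\omega_3)-F(\omega_4)}/mp\big),\]
where $(\omega_1,\omega_2)$ is $\rho_1$-correlated and, independently, $(\omega_3,\omega_4)$ is $\rho_2$-correlated. As in Lemma \ref{bias}(iii), $\Theta(0.9,0.9)\ge\E\beta(Q,Q')^4$, which is large. By \eqref{noise}, in each variable $\Theta$ is a polynomial with non-negative coefficients summing to at most $1$. So for fixed $l$ and $\eta=0.9^l$, Jensen's inequality shows that $\Theta(\eta,\eta)\ge\Theta(0.9,0.9)^{l^2}$ is large. Finally, conditionally on $\omega_2$ and $\omega_4$, the points $\omega_1$ and $\omega_3$ are independent with densities at most $(1+\eta)^N$, so $\Theta(\eta,\eta)\le(1+\eta)^{2N}\beta^*$. As $\eta$ can be arbitrarily small, $\beta^*$ is large.
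\end{proof}

\subsection{The general theorem}

Given $1\le d\le\min(n,N)$, define $\sigma(\omega)\in\mb R^n$ by $\sigma(\omega)_i=2\omega_i-1$ for $i\le d$ and $\sigma(\omega)_i=0$ otherwise.

\begin{theo}[for sequences]\label{general}
Suppose that $E$ is large, that the largest fibre of $F$ is small, and that $\ip{F(\omega)}{\sigma(\omega)}$ has the same value $w$ for all $\omega\in E$. Let $0<c<\lim w^2/(dn)$. Then there are a constant $m$ and a fixed closed interval $J$ of length $c$, with $nJ\sub[k^2/n,k]$, such that
\begin{enumerate}
\item some large subset of $E$ has $m$-divisible image,
\item for any fixed $r$ and $\tau\in J$, the family $F(E)$ realises any $r$-pattern with all $t_{ij}=\tau n+o(n)$ and $t_{ij}\equiv k\pmod m$.
\end{enumerate}
\end{theo}

\begin{proof}
If all fibres have density at most $e^{-bn}$ then every large set has an image of size at least $e^{(b-o(1))n}$. So by Lemma \ref{divsize} there is a largest constant $m$ for which (i) holds. Replace $E$ by the corresponding subset. For every prime $p$, maximality shows that $\phi_p(\{0,1\}^N)$ is small. By Lemma \ref{global}, so is $\E\phi_p(Q)$ for a $\rho$-subcube $Q$ with any fixed $\rho<1$.

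For $0<\rho<1$ let $(\omega,\omega')$ be $\rho$-correlated and conditioned to lie in $E^2$. This event is large by \eqref{noise}. Write $x=F(\omega)$, $\sigma=\sigma(\omega)$ and similarly $x',\sigma'$. Let $\tau(\rho)=\tp(\ip x{x'})$. We claim that
\begin{equation}\label{cts}
\tau(\rho)-\rho\lim w^2/(dn)\quad\text{is continuous and non-decreasing on }(0,1).
\end{equation}
Write $x=(w/d)\sigma+z$, so that $\ip z\sigma=0$ and $|z|^2\le n$, and define $z'$ similarly. Before conditioning on $\omega'\in E$, the coordinates of $\sigma'$ given $\omega$ are independent with mean $\rho\sigma$. By Hoeffding's inequality and symmetry, for any $\eta>0$ the variables $\ip\sigma{\sigma'}-\rho d$, $\ip z{\sigma'}$ and $\ip\sigma{z'}$ are at most $\eta n$ in absolute value outside a small event. So the function in \eqref{cts} equals $\tp(\ip z{z'})$.

For $\lambda>0$, the power series of $e^{\lambda\ip z{z'}}$ expresses it as a sum of terms $h(\omega)h(\omega')$ with $h$ real. By \eqref{noise}, the unconditioned expectation of $1_E(\omega)1_E(\omega')e^{\lambda\ip z{z'}}$ is a polynomial in $\rho$ with non-negative coefficients. Its logarithm is thus a non-decreasing convex function of $\log\rho$. By \eqref{top}, the same is true of $\tp(\ip z{z'})$. A finite convex function on an open interval is continuous, so \eqref{cts} holds.

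The range of $\tau$ is therefore an interval of length greater than $c$, and we choose $J$ in its interior. Any measure on $\binom{[n]}k$ has a mean of squared norm at least $k^2/n$, and $(x,x')$ is a mixture of pairs of independent samples from such measures. So $k^2/n\le\E\ip x{x'}$ and $\ip x{x'}\le k$, which gives $nJ\sub[k^2/n,k]$.

Now let $\tau=\tau(\rho)\in J$. For some $\eta\to0$, the unconditioned event that $\omega,\omega'\in E$ and $\ip x{x'}\ge(\tau-\eta)n$ has large probability, say $2\gamma$. So with probability at least $\gamma$, a $\rho$-subcube $Q$ has the property that this event has probability at least $\gamma$ for independent $\omega,\omega'\in Q$. Consider also the following countably many functions of $Q$: the values $\phi_p(Q)$ for primes $p$, and for each $j\in\mb N$ the probability within $Q$ that $\omega,\omega'\in E$ and $\ip x{x'}\ge(\tau+1/j)n$. Each has small expectation. By Markov's inequality and diagonalisation, we can choose $Q$ with the above property so that each function is at most the square root of its expectation.

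Then $Q\cap E$ has large density in $Q$. Let $\mu$ be the image under $F$ of the uniform measure on $Q\cap E$. By the choice of $Q$, it is $m$-primitive, and $\tp(\ip xy)=\tau$ for independent $x,y\sim\mu$. Now (ii) follows from Theorem \ref{local}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose there are counterexamples $\mc A$ with $\alpha,\eps,r$ fixed, $n\to\infty$ and $\delta\to0$. We construct $F$ from a sequential coupling, as in Marton's proof of the blowing-up lemma \cite{Ma}.

For uniform $x\in\mc A$ let $p_i=\PP(x_i=1\mid x_1,\dots,x_{i-1})$. Generate $x$ from independent uniform variables $u_i\in[0,1]$ by setting $x_i=1$ when $u_i\le p_i$. Let $\sigma_i=1$ if $u_i\le1/2$ and $\sigma_i=-1$ otherwise. Then $\sigma$ is uniform on $\{\pm1\}^n$ and $\E x_i\sigma_i=\E\min(p_i,1-p_i)$. By the chain rule and concavity,
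\[\log_2|\mc A|=\sum_i\E H(p_i)\le nH\big(n^{-1}\E\ip x\sigma\big),\]
so $\E\ip x\sigma\ge(\alpha-o(1))n$. Hence some integer $w\ge(\alpha-o(1))n$ has $\PP(\ip x\sigma=w)\ge n^{-O(1)}$.

Take $d=n$ and $N=3n$, so each $\sigma\in\{\pm1\}^n$ equals $\sigma(\omega)$ for $4^n$ points $\omega$. For each $x\in\mc A$ with $\ip x\sigma=w$, let $F$ map $\lfloor4^n\PP(x\mid\sigma)\rfloor$ of these points to $x$. The domain $E$ has density at least $\PP(\ip x\sigma=w)-2^{-n}$, so it is large, and each fibre has density at most $1/|\mc A|$. Apply Theorem \ref{general} with $c=\alpha^2-\eps$ and let $I=nJ$. The image of a large set has size at least $e^{-o(n)}|\mc A|$, so conclusion (i) holds. Therefore (ii) fails, and there is an unrealised pattern with entries in $I$ that are congruent to $k$ modulo $m$ and differ by $o(n)$. These entries are $\tau n+o(n)$ for some $\tau\in J$, which contradicts Theorem \ref{general}(ii).
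\end{proof}

\begin{proof}[Proof of Theorem \ref{vc}]
We argue in the same way with a different map. We can assume that $\mc A$ shatters $[d]$, where $d=\lceil\alpha n\rceil$. Let $N=d$, $w=\lceil d/2\rceil$ and $E=\binom{[d]}w$, and let $F(\omega)$ be any member of $\mc A$ with trace $\omega$ on $[d]$. Then $F$ is injective and $\ip{F(\omega)}{\sigma(\omega)}=w$, so Theorem \ref{general} applies with $c=\alpha/4-\eps$. It gives an $m$-divisible family of size $2^{(\alpha-o(1))n}$, so $m=O(\alpha^{-1}\log(2/\alpha))$ by Lemma \ref{divsize}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MRcor}]
Suppose $|\mc A|\ge2^{(1/2+\eta)n}$, where $n^{-1}\ll\eps\ll\eta$. Apply Theorem \ref{main} to the largest uniform subfamily, with $r=2$ and $\alpha=0.11$, noting that $H(0.11)<1/2$. By (i) and Lemma \ref{divsize} we have $m=1$. So every integer in an interval of length $(0.0121-\eps)n$ is an intersection size, a contradiction.
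\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
An exponentially large code has an exponentially large subcode of constant weight $k$, in which the distance between $x$ and $y$ is $2(k-\ip xy)$. By Theorem \ref{main} and Lemma \ref{divsize}, for some bounded $m$ its distances include all positive multiples of $2m$ in an interval of length $\Omega(n)$. This interval lies below $2(k-k^2/n)\le n/2$, so $\mathrm{ap}(L_n)=\Omega(n)$.

Conversely, suppose $L_n\cap[1,n/2]$ contains $qa,q(a+1),\dots,q(a+s)$, where $s=\Omega(n)$. Let $N=2a+s$, so $qN\le n$. Two uniformly random words of length $N$ have distance outside $[a,a+s]$ with probability at most $2e^{-s^2/2N}$. By a union bound, there are $2^{\Omega(n)}$ words with all distances in this range. Repeating each coordinate $q$ times and padding with zeros gives the required code.
\end{proof}

\section{Concluding remarks}

We have not determined the best length of the interval in terms of $|\mc A|$. It is natural to ask whether $\binom{[n]}{\alpha n}$ is extremal, that is, whether $\alpha^2$ in Theorem \ref{main} can be replaced by $\alpha$ when $r=2$, and by $\alpha(1-\alpha)$ for all $r$. The first statement would give the conjecture of Mubayi and R\"odl with their constant $1/10$. It would need intersections below $k^2/n$, which our subcubes do not reach.

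The compactness arguments give no explicit values for $\delta$ or for the threshold on $n$. It would be interesting to know how small a family can be while still having a long progression of intersection sizes; for example, does size $\exp(n^{0.9})$ force a progression with $n^{\Omega(1)}$ terms?

Finally, one can ask for a sparse version of the vector-valued theorems of \cite{KL}. Here there is a further obstruction, as a sparse family can satisfy exact linear relations between the coordinates of its intersections, for instance by repeating a block of coordinates. For bounded vectors, one might hope that the intersections always include all points of a lattice coset in a ball of linear radius within a suitable affine subspace. For vectors at several scales, such as Kalai's vectors $(1,i)$, we do not know what the right statement should be.

\end{document}
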